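# Certified QAS for Quantum Tensor Networks: Tight CNOT Bounds at Bond Dimension Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Architecture Search (QAS) looks for small circuits that prepare a target state, but a learning agent cannot tell whether its best circuit is optimal. This paper provides optimality certificates for tensor network targets of bond dimension two. We prove that an $n$-qubit state in which every pair of qubits is entangled needs at least $2n-3$ CNOT gates, even with ancillas. The best previous bound was $(15n-3)/14$, and the new one is tight for every $n$. We also prove that a tree tensor network state with $w$ nodes of W type needs $n-1+w$ CNOT gates, even with measurements and postselection. It follows that the W state costs exactly $2n-3$ CNOT gates, and that a deterministic linear-time search is worst-case optimal on every tree. Finally, the best fidelity with the W state reachable with $2n-4$ CNOT gates is exactly $(1+\sqrt{1-4/n^2})/2$. At infidelity $10^{-2}$, this certifies the CNOT counts recently found by curriculum reinforcement learning for $n\le10$ and improves on them for $n\ge11$.

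## I. Introduction

Two-qubit gates are a main source of error on current devices, so their number is a central objective of QAS. Dutta, Innan, Ben Yahia and Shafique [1] combine Reinforcement Learning (RL), a curriculum and Quantum Tensor Networks (QTNs) to search for state preparation circuits. They score a search by how often it finds a correct circuit and how often it finds an optimal one. On Bell and three-qubit GHZ targets, their best agents reach success probabilities of 0.46 and about 0.47.

Scoring optimality requires knowing the optimum. For Bell and GHZ states this is easy, since connecting $n$ qubits takes $n-1$ gates and that many suffice. The next standard benchmark,

$$|W_n\rangle=\frac1{\sqrt n}\big(|10\cdots0\rangle+|01\cdots0\rangle+\dots+|0\cdots01\rangle\big),$$

also has bond dimension two, but its optimum was unknown for $n\ge5$. RL agents find circuits with $2n-3$ CNOT gates [3], [4], whereas the best lower bound was $\lceil(15n-3)/14\rceil$ [5].

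This paper closes that gap and extends the answer to families of QTN targets. The contributions are:

- **A tight bound from pairwise entanglement.** Every state whose two-qubit marginals are all entangled needs $2n-3$ CNOT gates (Theorem 1). This covers all entangled Dicke states.
- **A tight bound from the tensor network.** A tree state with $w$ nodes of W type needs $n-1+w$ CNOT gates, even with postselection (Theorem 2).
- **A certified search.** A deterministic search prepares every bond-dimension-two tree state exactly. It is worst-case optimal on each tree, and optimal on explicit targets of every cost from $n-1$ to $2n-3$ (Theorem 3).
- **The exact effect of a tolerance.** We find the infidelity at which the first CNOT gate can be saved for $W_n$, and give circuits that save more (Theorem 4).

Sec. II reviews the background. Sec. III states the problem and the search procedure. Sec. IV proves the results, and Sec. V discusses their limits. All results are analytical.

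## II. Preliminaries and Related Work

### A. Quantum Architecture Search and Curriculum Learning

RL-based QAS appends gates one at a time and rewards fidelity with the target [2]. An episode succeeds when the infidelity falls below a tolerance $\xi$. A curriculum presents easier targets first [1].

Rieckmann, Scheel and Plato [3] extract a $(2n-3)$-CNOT pattern for $W_n$ from their agent. Mordacci and Amoretti [4] grow the target one qubit at a time, with $\xi=10^{-2}$. They obtain $2n-3$ CNOT gates for all tested $n\le13$. Their best total gate counts, including rotations, are $4n-5$ for $n\le12$ and 48 for $n=13$.

### B. Lower Bounds

Huang et al. [5] call a state *W-like* if all its two-qubit marginals are entangled. They prove that such a state needs $(15n-3)/14$ CNOT gates for $n\ge3$. Their proof, like that of Theorem 1, turns a limitation of diagonal gates into a condition on the circuit graph. Their bound is still the one used in recent work on W and Dicke states [6], [7], and it matches $2n-3$ only for $n=3,4$. The three-qubit case was studied in [8].

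Kumabe, Mori and Yoshimura [9] bound the excess over $n-1$ for graph states and Clifford circuits in terms of rank-width. Our targets have Schmidt rank two across every tree edge, so other invariants are needed.

### C. Quantum Tensor Networks

Let $T$ be a tree whose $n\ge2$ leaves are the qubits and whose other $n-2$ vertices, called *nodes*, have degree three. A pure state $\psi$ is a *$T$-state* if its Schmidt rank across every edge of $T$ is two. Matrix product states correspond to caterpillar trees. If some edge has rank one, the state factorizes and its factors can be prepared separately.

For a set $A$ of leaves, let $V_A$ be the support of the marginal of $\psi$ on $A$. A node splits the leaves into three *branches* $A,B,C$. Then $\psi\in V_A\otimes V_B\otimes V_C$ is a $2\times2\times2$ tensor with all three local ranks equal to two. By [10], invertible local maps bring such a tensor to exactly one of

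$$|000\rangle+|111\rangle,\qquad |100\rangle+|010\rangle+|001\rangle. \tag{1}$$

We call the node *GHZ type* or *W type* accordingly, and write $w(\psi)$ for the number of W-type nodes. At a GHZ-type node,

$$\psi=\alpha_0\otimes\beta_0\otimes\gamma_0+\alpha_1\otimes\beta_1\otimes\gamma_1, \tag{2}$$

and the two terms are unique. Branch $A$ is *orthogonal* if $\alpha_0\perp\alpha_1$, and likewise for $B$ and $C$.

Both $\mathrm{GHZ}_n$ and $W_n$ are $T$-states for every $T$. They have $w=0$ and $w=n-2$, respectively.

**Lemma 1.** *Let $\psi$ be a $T$-state with $n\ge3$, and let $v$ be the node adjacent to leaf $j$. Let $T'$ be obtained by deleting $j$ and suppressing $v$. Call a covector $f$ on qubit $j$ good if contracting it with the tensor at $v$ gives an invertible matrix.*

1. *Good covectors exist. If $v$ is W type, one of any two independent covectors is good.*
2. *If $f$ is good, then $f\psi$ is a $T'$-state up to normalization, and all remaining nodes keep their types.*
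3. *No $T$-state is a product across any bipartition.*

*Proof.* For the two tensors in (1), the determinant of the contracted matrix is $f_0f_1$ and $-f_0^2$, respectively. This proves (1).

Let the branches of $v$ be $\{j\},B,C$. Write $\psi=\sum_{z}\eta_z\otimes\beta_z$, with $(\beta_z)$ a basis of $V_B$ and $(\eta_z)$ a basis of $V_{\{j\}\cup C}$. If $f$ is good, the vectors $f\eta_0,f\eta_1$ are independent. So $f\psi$ arises from $\psi$ by an injective linear map on $V_{\{j\}\cup C}$. This preserves the ranks of all edges and the types of all nodes on the side of $B$. Exchanging $B$ and $C$ proves (2).

For (3), choose one leaf on each side of the bipartition and remove all other leaves using (2). The two remaining qubits are entangled, which is impossible for a product state. ∎

## III. Certified QAS-QTN Framework

### A. Problem Formulation

A *controlled gate* is a two-qubit unitary that is diagonal in some orthonormal product basis. Examples are CNOT, CZ and controlled rotations. One-qubit gates are free, and any two wires may interact. We consider two models.

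- A *unitary circuit* starts from a product state, may use any number of ancillas, and discards them at the end.
- An *adaptive circuit* may also use arbitrary one-qubit measurements and filters, classical feedforward and postselection. Its cost is the largest number of controlled gates on a successful run.

Let $C(\psi)$ and $C^*(\psi)$ be the least numbers of CNOT gates that prepare $\psi$ exactly in these two models, so $C^*\le C$. All our lower bounds hold for arbitrary controlled gates. By absorbing basis changes into the one-qubit gates, we may assume that each controlled gate is diagonal in the computational basis.

The *interaction graph* of a circuit is the multigraph with one vertex per wire and one edge per controlled gate. A multigraph with $m$ edges, $N$ vertices and $\kappa$ components has *cycle rank* $\mu=m-N+\kappa$. Deleting a bridge leaves $\mu$ unchanged, and deleting any other edge lowers it by one. If $n$ wires lie in one component, then $N-\kappa\ge n-1$, so

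$$m\ge n-1+\mu. \tag{3}$$

Both lower bounds will show that $\mu$ is large.

### B. Methodology

The search uses sequential generation [11], which builds the state by splitting one qubit into two at each node. The two-CNOT cost of a splitting is known [12], as is its use at bond dimension two [13]. We include a short proof, using the diagonal-extraction idea of [14].

**Lemma 2.** *Let $V:\mathbb C^2\to\mathbb C^2\otimes\mathbb C^2$ be an isometry, to be applied using one fresh qubit.*

1. *One CNOT suffices if the range of $V$ has a basis $\alpha_0\otimes\beta_0,\ \alpha_1\otimes\beta_1$ with $\alpha_0\perp\alpha_1$.*
2. *Two CNOTs always suffice, and either output may be placed on the input wire.*

*Proof.* Call a one-qubit unitary with eigenvalues $1$ and $-1$ a reflection. A controlled reflection costs one CNOT.

(1) Up to one-qubit unitaries, $V|z\rangle=|z\rangle\otimes\beta_z$ with unit vectors $\beta_z$. A phase gate on the input lets us assume $\langle\beta_0|\beta_1\rangle\ge0$. The reflection about $\beta_0+\beta_1$ then maps $\beta_0$ to $\beta_1$. Prepare $\beta_0$ on the fresh qubit and apply this reflection, controlled by the input.

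(2) Write $V=|0\rangle\otimes K_0+|1\rangle\otimes K_1$. Since $K_0^\dagger K_0+K_1^\dagger K_1=I$, we have $K_z=U_z\Lambda_zU$, with $U,U_0,U_1$ unitary and $\Lambda_0,\Lambda_1$ diagonal. The two diagonal entries of the unitary $U_0^\dagger U_1$ have equal modulus. Hence there is a diagonal unitary $D$ such that $R=U_0^\dagger U_1D$ has trace zero and determinant $-1$. Thus $R$ is a reflection, and

$$V=(I\otimes U_0)\,\big(|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes R\big)\,V'U,$$

where $V'=|0\rangle\otimes\Lambda_0+|1\rangle\otimes D^\dagger\Lambda_1$. The map $V'$ has the form $|z\rangle\mapsto\phi_z\otimes|z\rangle$, so it costs one CNOT by (1). The roles of the two outputs can be exchanged. ∎

Choosing a root edge $e$ gives every node two child branches. A node is *cheap* if it is GHZ type and at least one of its child branches is orthogonal. Let $b(e)$ count the nodes that are not cheap, and put $b(\psi)=\min_e b(e)$. Then $w(\psi)\le b(\psi)\le n-2$.

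**Algorithm 1: deterministic curriculum for a $T$-state**

1. Find the type and the orthogonal branches of each node.
2. Choose a root edge $e$ that minimizes $b(e)$.
3. For each branch $A$ below $e$, identify $V_A$ with a qubit by an orthonormal basis. Use the computational basis at the leaves.
4. Prepare the two-qubit state across $e$ with one CNOT.
5. Visit the nodes from the root outward. At a node with child branches $A,B$, apply the inclusion $V_{A\cup B}\subset V_A\otimes V_B$ using Lemma 2.
6. Return the circuit.

The successive states on $2,3,\dots,n$ qubits form the curriculum, and every stage is solved exactly.

**Proposition 1.** *Algorithm 1 prepares $\psi$ without ancillas, using $n-1+b(\psi)\le2n-3$ CNOT gates. Given the node tensors, it takes $O(n)$ operations on constant-size matrices in exact arithmetic.*

*Proof.* Composing the inclusions recovers $\psi$. At a cheap node, (2) shows that $V_{A\cup B}$ is spanned by $\alpha_0\otimes\beta_0$ and $\alpha_1\otimes\beta_1$, so Lemma 2(1) applies. Every other node costs two gates. The total is $1+(n-2)+b(\psi)$.

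Two passes over $T$ give the Gram matrices of all branches. Moving the root across a node changes the child branches of that node only, so one further pass gives every $b(e)$. ∎

## IV. Results

### A. Lower Bound from Pairwise Entanglement

**Theorem 1.** *Suppose a unitary circuit with $m$ controlled gates outputs an $n$-qubit state, pure or mixed, that is not a product across any bipartition. If $k\ge2$ of its qubits are pairwise entangled, then*

$$m\ge n+k-3.$$

*In particular, every W-like state needs at least $2n-3$ controlled gates.*

Let $\sigma$ be the time-ordered list of controlled gates, each viewed as a pair of wires. Given a set $S$ of wires, sweep through $\sigma$ from last gate to first, maintaining a current set that starts as $S$:

- A gate with no wire in the current set is ignored.
- A gate with exactly one wire in the current set is *spreading*. Its other wire is added to the set.
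- A gate with both wires in the current set is *coherent*.

Let $H_\sigma(S)$ be the graph on all wires whose edges are the coherent gates. Enlarging $S$ enlarges the current set at every step. Therefore

$$S\subset S'\ \Longrightarrow\ H_\sigma(S)\subset H_\sigma(S'). \tag{4}$$

**Lemma 3.** *If the output marginal on wires $a,b$ is entangled, then $a$ and $b$ are connected in $H_\sigma(\{a,b\})$.*

*Proof.* Delete every gate, including one-qubit gates, that acts entirely outside the current set at its time. These gates are outside the backward light cone of $a,b$, so the marginal is unchanged.

Consider a spreading gate $g$ on wires $x,y$, where $y$ is the added wire. No remaining later gate touches $y$, and $y$ is discarded. Write $g=\sum_zD_z\otimes|z\rangle\langle z|_y$. For every state $\rho$,

$$\operatorname{Tr}_y(g\rho g^\dagger)=\sum_z D_z\,\langle z|\rho|z\rangle_y\,D_z^\dagger .$$

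So $g$ can be replaced by a measurement of $y$, followed by a classically controlled one-qubit gate on $x$.

After these replacements, the only two-qubit gates left are the coherent ones. Suppose $a$ and $b$ lie in different components of $H_\sigma(\{a,b\})$. Then the process uses only local operations and classical communication between the component of $a$ and the other wires. Its input is a product state, so the marginal on $a,b$ is separable. ∎

Call disjoint nonempty sets of wires $P_1,\dots,P_k$ *linked in $\sigma$* if, for all $i\ne j$, the set $P_i\cup P_j$ lies in one component of $H_\sigma(P_i\cup P_j)$. Write $\mu(\sigma)$ for the cycle rank of the interaction graph.

**Lemma 4.** *If $k\ge2$ sets are linked in $\sigma$, then $\mu(\sigma)\ge k-2$.*

*Proof.* We use induction on the length of $\sigma$. The case $k=2$ is trivial, so let $k\ge3$. All the sets lie in one component of the interaction graph, and in particular $\sigma$ is nonempty. Let $g$ be the last gate, and let $\sigma'$ be $\sigma$ without $g$.

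*Case 1: $g$ meets none of the sets.* Every relevant sweep ignores $g$, so the same sets are linked in $\sigma'$. Hence $\mu(\sigma)\ge\mu(\sigma')\ge k-2$.

*Case 2: $g$ meets some set and is not a bridge.* Here $\mu(\sigma)=\mu(\sigma')+1$, so it suffices to find $k-1$ sets linked in $\sigma'$.

If $g$ meets only one set, drop that set. Otherwise, say $g=\{u,v\}$ with $u\in P_1$ and $v\in P_2$. For $j\ge3$, the gate $g$ is spreading for $P_1\cup P_j$. By (4),

$$H_\sigma(P_1\cup P_j)=H_{\sigma'}(P_1\cup P_j\cup\{v\})\subset H_{\sigma'}(P_1\cup P_2\cup P_j).$$

The same inclusion holds for $H_\sigma(P_2\cup P_j)$. Since $P_j$ is nonempty, $P_1\cup P_2\cup P_j$ lies in one component of the graph on the right. Pairs of sets with both indices at least 3 are unaffected by $g$. So $P_1\cup P_2,P_3,\dots,P_k$ are linked in $\sigma'$.

*Case 3: $g$ meets some set, say $P_1$, and is a bridge.* Here $\mu(\sigma)=\mu(\sigma')$, so we must find $k$ sets linked in $\sigma'$. Removing $g$ splits the component containing the sets into two sides.

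For distinct $i,j\ge2$, the gate $g$ is not coherent for $P_i\cup P_j$, because it has an end in $P_1$. So $P_i\cup P_j$ lies on one side. Since $k\ge3$, all of $P_2,\dots,P_k$ lie on the same side, which we call $X$. Write $g=\{u,v\}$ with $u\in X$ and $v\notin X$.

We claim that $u\in P_1$. If not, then $v\in P_1$. As $k\ge3$, we can choose $j\ge2$ with $u\notin P_j$. The set $P_1\cup P_j$ meets both sides, so $g$ must be coherent for it. This forces $u\in P_1\cup P_j$, a contradiction.

Now take $S=P_i\cup P_j$ for any $i\ne j$. If $g$ meets $S$, then $P_1\subset S$, and so $u\in S$. Thus, after the sweep passes $g$, the current set meets $X$ in exactly $S\cap X$. No gate of $\sigma'$ joins $X$ to its complement. Therefore $H_\sigma(S)$ and $H_{\sigma'}(S\cap X)$ have the same edges inside $X$.

A simple path between two wires of $X$ cannot use the bridge, so it stays inside $X$. It follows that $P_1\cap X,P_2,\dots,P_k$ are linked in $\sigma'$. The first of these sets contains $u$, so it is nonempty. The induction hypothesis finishes the proof. ∎

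*Proof of Theorem 1.* By Lemma 3, the $k$ pairwise entangled qubits form linked singletons. Lemma 4 gives $\mu\ge k-2$. The output is not a product across any bipartition, so all $n$ output wires lie in one component. Now apply (3). A W-like state satisfies both hypotheses with $k=n$. ∎

**Corollary 1.** *Every Dicke state of weight $1\le r\le n-1$ needs at least $2n-3$ controlled gates in a unitary circuit.*

*Proof.* These states are known to be W-like [15]. Indeed, up to the common factor $1/(n(n-1))$, the two-qubit marginal has $|00\rangle$ population $(n-r)(n-r-1)$ and $|11\rangle$ population $r(r-1)$. Its coherence between $|01\rangle$ and $|10\rangle$ is $r(n-r)$. The square of the coherence exceeds the product of the populations. So the partial transpose is not positive, and the marginal is entangled [16]. ∎

### B. Lower Bound from W-Type Nodes

The second bound allows postselection. Its proof adapts gate elimination from Boolean circuit complexity [17] to networks of copy tensors, the spiders of the ZX-calculus [18].

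**Theorem 2.** *Every $T$-state satisfies $C^*(\psi)=n-1+w(\psi)$. The lower bound holds on every successful run of every adaptive circuit that prepares $\psi$.*

A *network* is a loopless multigraph $G$ with a vector $a_s\in\mathbb C^2$ on each vertex and a $2\times2$ matrix $M_{st}$ on each edge. It has $n$ marked vertices of degree one, the *outputs*. The network *represents* $\psi$ if $\psi(x)$ is, up to a common nonzero factor,

$$\sum_y\ \prod_s a_s(y_s)\prod_{st}M_{st}(y_s,y_t). \tag{5}$$

The sum is over all assignments of bits to vertices that equal $x$ on the outputs.

**Lemma 5.** *If $G$ represents a $T$-state $\psi$, then $\mu(G)\ge w(\psi)$.*

*Proof.* We use induction on the number of vertices of $G$. For $n=2$ we have $w=0$, so let $n\ge3$. By Lemma 1(3), all outputs lie in one component. Other components contribute only a scalar, so we may assume that $G$ is connected.

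Take an output $j$. Its neighbor $s$ is not an output, since $n\ge3$. Absorb $a_j$ into the edge matrix $M=M_{js}$. This matrix is invertible, since otherwise qubit $j$ would factor out of $\psi$. Let $v$ be the node of $T$ adjacent to $j$.

Suppose $v$ is GHZ type. Apply a good covector $f$ to qubit $j$. In the network, this deletes $j$ and multiplies $a_s$ entrywise by $fM$. The result has fewer vertices and the same cycle rank. By Lemma 1(2) it represents a state with the same $w$, so induction applies.

Suppose $v$ is W type. The two rows of $M^{-1}$ are independent, so by Lemma 1(1) one of them, say row $z$, is good. Call it $f$. Applying $f$ forces $y_s=z$ in (5). Therefore $G-\{j,s\}$ represents $f\psi$, after changing the vectors on the neighbors of $s$.

By Lemma 1(2) and (3), the remaining $n-1\ge2$ outputs lie in one component $G_0$ of this graph. In particular, none of them was adjacent to $s$. The component $G_0$ alone represents $f\psi$, so induction gives $\mu(G_0)\ge w(\psi)-1$. There are two possibilities.

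- If at least two edges join $s$ to $G_0$, then $\mu(G)\ge\mu(G_0)+1\ge w(\psi)$.
- Otherwise exactly one edge joins $s$ to $G_0$, at some vertex $t$. In the original network, sum over all vertices outside $G_0\cup\{j\}$. This leaves one matrix between $j$ and $t$. The result represents $\psi$ itself, has fewer vertices, and has cycle rank $\mu(G_0)\le\mu(G)$. Induction gives $\mu(G)\ge w(\psi)$. ∎

*Proof of Theorem 2.* Fix a successful run. Refine it by choosing one Kraus operator for every one-qubit operation, and one basis outcome for every discarded wire, in such a way that the branch is nonzero. The target is pure, so this branch outputs a nonzero multiple of $\psi$. The branch consists of one-qubit linear maps and $m$ diagonal two-qubit gates.

Build a network as follows. Each wire becomes a path, with one vertex for each controlled gate on it. A target wire ends in an additional output vertex. The edges along the path carry the intervening one-qubit maps, and the initial and final vectors go on the end vertices. Each controlled gate adds an edge between its two vertices, carrying its four diagonal entries. Wires with no controlled gate are ancillas and contribute only a scalar.

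This network represents $\psi$. Contracting its paths gives the interaction graph and preserves the cycle rank. Lemma 5, Lemma 1(3) and (3) now give $m\ge n-1+w(\psi)$.

For the upper bound, run Algorithm 1 with any root. By (2), the inclusion at a GHZ-type node equals the map $|z\rangle\mapsto|zz\rangle$ composed with invertible one-qubit maps. These maps are free filters, so the node costs one CNOT. Each W-type node costs two, and the root edge costs one. ∎

### C. Exact Costs

**Theorem 3.** *Let $n\ge2$.*

1. *$C(W_n)=C^*(W_n)=2n-3$. This count is attained without ancillas on every connected coupling graph.*
2. *For every tree $T$, the maximum of $C(\psi)$ over $T$-states is $2n-3$. It is attained on a nonempty open set of $T$-states.*
3. *Algorithm 1 is optimal whenever $\psi$ is W-like or $b(\psi)=w(\psi)$. The latter holds whenever every GHZ-type node has at least two orthogonal branches.*
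4. *For $2\le k\le n$, encode the last qubit of $W_k$ in a repetition code of length $n-k+1$. The resulting $n$-qubit state has $C=C^*=n+k-3$.*

*Proof.* (1) Theorem 2 with $w=n-2$ gives the lower bound. For the upper bound, grow a spanning tree of the coupling graph one vertex at a time, splitting each new wire from a neighbor already present. This sequence of splittings defines a tree $T$, and $W_n$ is a $T$-state. By Lemma 2(2), the first edge costs one CNOT and each later edge costs two.

(2) Proposition 1 gives the upper bound. The W-like states form an open set that contains $W_n$, and Theorem 1 applies to all of them.

(3) Compare Proposition 1 with Theorems 1 and 2. A node with two orthogonal branches has an orthogonal child branch for every choice of root.

(4) Take a tree in which the code block is a branch. The $n-k$ nodes inside the block are GHZ type, and the other $k-2$ are W type. Theorem 2 gives the lower bound. Preparing $W_k$ and then copying costs $(2k-3)+(n-k)$ gates. ∎

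Part (4) gives a graded family of QAS benchmarks with known optima, running from the GHZ state (up to a bit flip) to the W state. Table I shows the change in the lower bound.

**Table I. CNOT counts for exact preparation of $W_n$.**

| $n$ | 3 | 4 | 5 | 10 | 13 | 100 |
|---|---|---|---|---|---|---|
| Previous lower bound [5] | 3 | 5 | 6 | 11 | 14 | 107 |
| Exact value (Theorem 3) | 3 | 5 | 7 | 17 | 23 | 197 |

Neither lower bound implies the other. A small perturbation of the node tensors of $W_n$ makes every node GHZ type while keeping the state W-like. Such a state has $C^*=n-1$ but $C=2n-3$.

### D. Preparation at Finite Tolerance

A QAS agent only needs to reach infidelity $\xi$. Since Theorem 1 applies to an open set of states, it also gives certificates in this setting. Define

$$\xi_n=\tfrac12\Big(1-\sqrt{1-4/n^2}\Big)>\frac1{n^2}.$$

**Theorem 4.** *Let $n\ge3$.*

1. *The largest fidelity $\langle W_n|\rho|W_n\rangle$ reachable by a unitary circuit with at most $2n-4$ controlled gates is exactly $1-\xi_n$. It is reached with CNOT gates and no ancillas.*
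2. *For $0\le d\le n-2$, an ancilla-free circuit with $2n-3-d$ CNOT gates and $2n-2-d$ rotations $R_y$ has infidelity at most $\big(d/(n-d)\big)^2$.*

The construction uses the parity of weakly rotated qubits. Measuring such a parity is a known way to approximate W states [19]. Here the parity is kept coherent and controls the rest of the circuit.

*Proof. Construction.* Put $k=d+1$, $c=\cos\theta$ and $s=\sin\theta$.

- Prepare $k$ qubits in the state $c|0\rangle+s|1\rangle$, and one more qubit $h$ in $|1\rangle$.
- Apply a CNOT from each of the $k$ qubits to $h$.
- Apply to $h$ the isometry $|0\rangle\mapsto|0^{n-k}\rangle$, $|1\rangle\mapsto|W_{n-k}\rangle$, where $|W_1\rangle=|1\rangle$.

The last step consists of $n-k-1$ splittings of the form $|0\rangle\mapsto|00\rangle$, $|1\rangle\mapsto\sin\varphi|10\rangle+\cos\varphi|01\rangle$. To split a wire $x$ using a fresh wire $y$, apply $R_y(\varphi)$ to $y$, a CNOT from $x$ to $y$, $R_y(-\varphi)$ to $y$, and a CNOT from $y$ to $x$. In total the circuit has $k+2(n-k-1)=2n-3-d$ CNOT gates and one more rotation than that.

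Only strings of weight zero or one on the first $k$ qubits contribute to the overlap with $W_n$. The overlap is

$$\frac{c^k\sqrt{n-k}+k\,c^{k-1}s}{\sqrt n}. \tag{6}$$

For $s^2=1/(n-d)$, this equals $\sqrt n\,s\,c^{d}$. With $\delta=d/(n-d)$, Bernoulli's inequality bounds the fidelity by

$$\frac n{n-d}\Big(1-\frac1{n-d}\Big)^d\ge(1+\delta)(1-\delta)=1-\delta^2 .$$

This proves (2).

For $d=1$, put $p=2/n$. Then (6) equals

$$\tfrac12\Big[\sqrt{1-p}\,(1+\cos2\theta)+\sqrt{2p}\,\sin2\theta\Big].$$

Its maximum over $\theta$ is $\tfrac12(\sqrt{1-p}+\sqrt{1+p})$, whose square is $1-\xi_n$.

*Converse.* With at most $2n-4$ controlled gates, Theorem 1 shows that some two-qubit marginal of $\rho$ is separable. The remaining estimate is a case of the two-qubit fidelity formula of [20], and we verify it directly.

Let $q_0$ and $q_+$ be the probabilities of $|00\rangle$ and $(|01\rangle+|10\rangle)/\sqrt2$ in that marginal. For $W_n$ these probabilities are $1-p$ and $p$. Fidelity cannot decrease under measurement, so for any $\lambda>1$ the Cauchy–Schwarz inequality gives

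$$\langle W_n|\rho|W_n\rangle\le\Big(\sqrt{(1-p)q_0}+\sqrt{p\,q_+}\Big)^2\le\Big(1-p+\frac p\lambda\Big)(q_0+\lambda q_+). \tag{7}$$

Consider a pure product state whose $|0\rangle$ amplitudes have moduli $\cos\theta_1$ and $\cos\theta_2$, with $\theta_1,\theta_2\in[0,\pi/2]$. Put $t=\cos(\theta_1+\theta_2)$. Then $q_0\le(1+t)^2/4$ and $q_+\le(1-t^2)/2$. Maximizing over $t$ gives

$$q_0+\lambda q_+\le\frac{\lambda^2}{2\lambda-1}.$$

By linearity, this holds for every separable state. Choose $\lambda=(1+t_0)/(2t_0)$ with $t_0=\sqrt{(1-p)/(1+p)}$. The right side of (7) is then at most

$$\frac{(1+p)(1+t_0)^2}{4}=\frac{1+\sqrt{1-p^2}}2=1-\xi_n .$$

This proves (1). ∎

Consider the tolerance $\xi=10^{-2}$ used in [4].

- For $3\le n\le10$ we have $\xi_n>10^{-2}$. The $2n-3$ CNOT gates found there are therefore optimal.
- For $n\ge11$ they are not. Theorem 4(2) reaches infidelity at most $10^{-2}$ with $2n-3-\lfloor n/11\rfloor$ CNOT gates.

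For $n=11,12,13$, our circuits use 18, 20 and 22 CNOT gates, against 19, 21 and 23 in [4]. The total gate counts are 37, 41 and 45, against 39, 43 and 48.

## V. Discussion & Conclusion

The benchmarks of [1] are two GHZ-type targets on two and three qubits. The framework above treats every bond-dimension-two tree state on any number of qubits. It always returns an exact circuit, and its CNOT count is optimal in the worst case and on the classes in Theorem 3. The new content is the set of matching lower bounds and the sharp tolerance threshold, since sequential generation itself was known. These results raise the leading constant for W-like states from $15/14$ to the optimal value $2$ and settle the CNOT cost of the W state.

Algorithm 1 reads the target tensors, so its success rate is not a like-for-like comparison with an agent that learns from rewards. The lower bounds apply to every circuit an agent can find, and they tell it when to stop searching. They concern controlled gates. With arbitrary two-qubit gates, $n-1$ gates suffice for every $T$-state.

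Three questions remain open. We have not shown that almost every $T$-state costs $2n-3$, only that an open set does. Corollary 1 need not be tight for Dicke states of weight between $2$ and $n-2$. Finally, Theorem 4(2) saves about $\sqrt\xi\,n$ gates at a small fixed tolerance $\xi$, and we do not know whether a larger saving is possible.
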